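\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\dn}{\partial_{\mathbf n}}

\begin{document}

\title{On the Well-Posedness of the Wave Equation with Nonlocal Boundary Conditions in Multidimensional Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wave equation in a bounded domain $Q\subset\R^n$, $n\ge2$, under conditions of Bitsadze--Samarskii type, which express the boundary values of a solution through its values on interior hypersurfaces $\omega_s(\Gamma_s)$. Smooth compatible data always give a smooth solution. The problem is well posed in the energy space if each $\omega_s$ is expanding or rigid. It loses at least $1/6$ of a derivative if some $\omega_s$ shortens a tangent vector. For similarities, this gives a necessary and sufficient condition. For plane domains in which the hypersurfaces reach the boundary, we obtain a criterion in terms of an operator pencil.
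\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

We study the equation $u_{tt}-\Delta u=f$ in a bounded domain $Q\subset\R^n$, $n\ge2$, with the boundary condition
$$
u(t,x)=\sum_s b_s(x)\,u(t,\omega_s(x)),\qquad x\in\partial Q,
$$
where $\omega_s$ maps a piece $\Gamma_s$ of the boundary into $Q$. The question is whether the mixed problem is solvable and whether data of finite energy give solutions of finite energy. The usual energy identity does not answer it, because the flux through $\partial Q$ is not controlled by the energy.

Our starting point is the method that Gurevich and Skubachevskii~\cite{GS} use for elliptic equations. They divide the nonlocal terms into two groups. The terms supported near the \emph{conjugation points}, where the pieces of the boundary meet, are described by a model problem in an angle and its operator pencil. The other terms read the solution inside the domain and act on the boundary. Composed with a local solution operator, they become nilpotent up to compact operators.

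We carry this splitting over to the wave equation. Finite speed of propagation replaces interior regularity and makes the nilpotency exact. However, the nilpotent operator may now be unbounded. A wave running along $\omega_s(\Gamma_s)$ leaves a trace that is too large for its energy. If $\omega_s$ is expanding, this trace reappears on $\partial Q$ as an evanescent wave and does no harm. If $\omega_s$ is contracting, it reappears as a propagating wave of much greater energy. In particular, if the $\omega_s$ are similarities with ratios $\chi_s$, the problem is well posed if and only if all $\chi_s\ge1$. The size of the coefficients $b_s$ plays no role. For example, the condition $u(t,x)=b\,u(t,x/2)$ on the unit sphere gives an ill-posed problem for every $b\ne0$.

Section~\ref{s1} states the problem. In Sec.~\ref{s2}, we reduce it to a sequence of Dirichlet problems and prove solvability for smooth data. Well-posedness is proved in Sec.~\ref{s3}, and ill-posedness in Sec.~\ref{s4}. In Sec.~\ref{s5}, we locate the spectrum of the corresponding elliptic operator and show that the loss of derivatives can grow linearly in time. Sections~\ref{s6} and~\ref{s7} treat plane domains with conjugation points near which the $\omega_s$ are rigid. There, one more condition is necessary and sufficient: the pencil must have no real eigenvalues. Some borderline cases are not settled here, and they are listed at the end of Sec.~\ref{s7}.

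Conditions of this type go back to Bitsadze and Samarskii~\cite{BS}. The elliptic theory is presented in~\cite{Sk,GS}, and its weighted spaces come from~\cite{Ko}. For hyperbolic equations, the closest work that we know is by Gordeziani and Avalishvili~\cite{GA}. They prove existence and uniqueness for $n=1$, and only uniqueness in several dimensions. Kozhanov and Pul'kina~\cite{KP} treat multidimensional problems with integral conditions, which involve no interior traces. We know of no general existence theorem or well-posedness criterion for the present problem when $n\ge2$. The loss of $1/6$ of a derivative in traces on curved hypersurfaces is due to Tataru~\cite{Ta}, and our wave packets have the scaling familiar from that theory. Section~\ref{s6} combines the functional calculus on cones of Cheeger and Taylor~\cite{CT} with the Mellin representation of Hankel transforms of complex order from~\cite{BDG}.

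\section{Setting of Nonlocal Hyperbolic Problems}\label{s1}

\subsection{}
Let $Q\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary and outer unit normal $\mathbf n$. For $s=1,\dots,S$, let $\Gamma_s$ be an open subset of $\partial Q$, let $\omega_s:\Gamma_s\to Q$ be a $C^\infty$ immersion, and let $b_s\in C_0^\infty(\Gamma_s)$ be complex-valued. Set
$$
Bu=\sum_{s=1}^S b_s\,(u\circ\omega_s),\qquad M=\bigcup_s\omega_s(\supp b_s).
$$
The set $M$ is a compact subset of $Q$. The operator $B:H^k(Q)\to H^{k-1/2}(\partial Q)$, $k\ge1$, is bounded, and $Bu$ depends only on the values of $u$ near $M$. With $\Box=\partial_t^2-\Delta$, the problem is
\begin{gather}
\Box u=f\quad\text{in }(0,T)\times Q,\qquad u(0)=u_0,\quad u_t(0)=u_1,\label{1.1}\\
u|_{\partial Q}=Bu.\label{1.2}
\end{gather}
Put $W_B=\{u\in H^1(Q):u|_{\partial Q}=Bu\}$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product in $L_2$. The letters $c$ and $C$ denote positive constants.

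\begin{definition}\label{d1}
An \emph{energy solution} is a function $u\in C([0,T];W_B)\cap C^1([0,T];L_2)$ that satisfies~\eqref{1.1} in the sense of distributions. The problem is \emph{well posed} if it has a unique energy solution for all $T>0$, $u_0\in W_B$, $u_1\in L_2(Q)$, and $f\in L_1(0,T;L_2)$.
\end{definition}

It suffices to check this for $f=0$. Indeed, by the closed graph theorem the solution operators then form a $C_0$-semigroup on $W_B\times L_2$. Duhamel's formula gives the general case, together with the estimate
\begin{equation}\label{1.3}
\|u(t)\|_{W_B}+\|u_t(t)\|\le C_T\Big(\|u_0\|_{W_B}+\|u_1\|+\int_0^t\|f\|\,dt'\Big),\qquad t\le T.
\end{equation}

\subsection{}
The least stretching factor of $\omega_s$ at $x$ is
$$
m_s(x)=\min\{|d\omega_s(x)e|:\ e\in T_x\partial Q,\ |e|=1\}.
$$

\begin{condition}[expanding or rigid transformations]\label{c1}
For each $s$ and each $x\in\supp b_s$, either $m_s(x)>1$, or $\omega_s$ coincides near $x$ with the restriction of an isometry of $\R^n$.
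\end{condition}

The next condition prevents different terms from cancelling. It is used only to prove ill-posedness.

\begin{condition}[distinct images]\label{c2}
If $s\ne p$ and $x\in\supp b_s\cap\supp b_p$, then $\omega_s(x)\ne\omega_p(x)$.
\end{condition}

\subsection{}
We need the following facts from~\cite[Sec.~2]{LLT} about problem~\eqref{1.1} with the Dirichlet condition $u|_{\partial Q}=g$.

\begin{lemma}\label{l1}
\begin{enumerate}
\item Let $g\in H^1((0,T)\times\partial Q)$, $f\in L_1(0,T;L_2)$, $u_0\in H^1$, $u_1\in L_2$, and $u_0|_{\partial Q}=g(0)$. Then there is a solution in $C([0,T];H^1)\cap C^1([0,T];L_2)$. For smooth data satisfying the compatibility conditions of all orders, it is smooth.
\item Let $g\in L_2((0,T)\times\partial Q)$, $f=0$, $u_0\in L_2$, and $u_1\in H^{-1}$. Then there is a unique solution by transposition in $C([0,T];L_2)\cap C^1([0,T];H^{-1})$, and it depends continuously on the data. For every $z\in C^\infty([0,T]\times\overline Q)$ vanishing on $\partial Q$,
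\begin{equation}\label{1.4}
\int_0^T\!\!\int_{\partial Q}g\,\dn\overline z=\Big[(u,z_t)-(u_t,z)\Big]_0^T-\int_0^T(u,\Box z)\,dt.
\end{equation}
\end{enumerate}
\end{lemma}

\section{Reduction to the Dirichlet Problem}\label{s2}

\subsection{}
No restrictions on the $\omega_s$ are imposed in this section.

\begin{theorem}\label{t2}
Problem~\eqref{1.1}, \eqref{1.2} has at most one energy solution. Let $f=0$, and let $u_0,u_1\in C^\infty(\overline Q)$ satisfy $\Delta^ju_i|_{\partial Q}=B\Delta^ju_i$ for $i=0,1$ and all $j\ge0$. Then the problem has a solution in $C^\infty([0,\infty)\times\overline Q)$.
\end{theorem}

Set $T_0=\dist(M,\partial Q)/4$. Fix $\zeta\in C_0^\infty(Q)$ equal to $1$ where $\dist(x,M)\le3T_0$. For $(u_0,u_1)\in H^1\times L_2$, let $v$ be the solution of $\Box v=0$ in $\R\times\R^n$ with the data $(\zeta u_0,\zeta u_1)$.

\begin{lemma}\label{l2}
Let $T\le T_0$ and $f=0$. If $u\in C([0,T];L_2)\cap C^1([0,T];H^{-1})$ satisfies~\eqref{1.1}, then $u=v$ near $M$. Hence, condition~\eqref{1.2} is equivalent to the Dirichlet condition $u|_{\partial Q}=Bv$.
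\end{lemma}
\begin{proof}
If $\dist(x,M)<2T_0$, the ball of radius $T_0$ about $x$ lies in the set where $\zeta=1$. The data of $u-v$ vanish on this ball, so $u-v$ vanishes in the light cone over it.
\end{proof}

In particular, let $P$ be the operator that solves the Dirichlet problem with zero initial data. Then $BP$ delays the support by at least $T_0$, and so it is nilpotent on each finite time interval. This is the counterpart of the nilpotency used in~\cite[Sec.~5]{GS}.

\begin{proof}[Proof of Theorem~\ref{t2}]
If the data vanish, then $v=0$, and $u=0$ on $[0,T_0]$ by Lemmas~\ref{l2} and~\ref{l1}. Repeating this step gives uniqueness.

For smooth data, $g=Bv$ is smooth and $\partial_t^{2j+i}g(0)=B\Delta^ju_i=\Delta^ju_i|_{\partial Q}$. These are the compatibility conditions, so we obtain a smooth solution on $[0,T_0]$. Differentiating~\eqref{1.2} in $t$, we see that its Cauchy data at $t=T_0$ satisfy the hypotheses again.
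\end{proof}

\subsection{}
For all $(u_0,u_1)\in H^1\times L_2$, we have $Bv\in C(\R;H^{1/2}(\partial Q))$. The solution by transposition with $g=Bv$ on $[0,T_0]$ will be called the \emph{weak solution} of the nonlocal problem with $f=0$. It coincides with the energy solution whenever the latter exists. By Lemma~\ref{l1},
\begin{equation}\label{2.1}
\|u(t)\|\le C(\|u_0\|_{H^1}+\|u_1\|),\qquad 0\le t\le T_0.
\end{equation}

\section{Solvability in the Energy Space}\label{s3}

\subsection{}
The main result of the section is the following.

\begin{theorem}\label{t3}
If Condition~\ref{c1} holds, then problem~\eqref{1.1}, \eqref{1.2} is well posed.
\end{theorem}

In general, $Bv$ does not belong to $H^1((0,T_0)\times\partial Q)$, so Lemma~\ref{l1} cannot be applied directly. We will lift the rough part of $Bv$ explicitly. This requires two estimates.

Let $\omega$ be one of the $\omega_s$, and let $x_0\in\Gamma_s$. Near $x_0$ we use coordinates $(x',x_n)$, where $x'$ is a coordinate system on $\partial Q$ and $x_n=\dist(x,\partial Q)$. Let $\mathbf e$ be a unit vector orthogonal to the range of $d\omega(x_0)$, and put $k^\top=k-(k\cdot\mathbf e)\mathbf e$. For $0<\delta<1$, set
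$$
\mathcal C_\pm=\{k\in\R^n:\ \pm k\cdot\mathbf e>\delta|k|\},\qquad \mathcal C_0=\{k\in\R^n:\ |k\cdot\mathbf e|\le\delta|k|\}.
$$

\begin{lemma}\label{l31}
There is a neighborhood $\mathcal U\subset\partial Q$ of $x_0$ such that
$$
\int_{-T_0}^{T_0}\int_{\mathcal U}\Big|\int e^{i(k\cdot\omega(x')+t|k|)}G(k)\,dk\Big|^2dx'\,dt\le C\|G\|^2
$$
for all $G\in L_2(\R^n)$ supported in $\mathcal C_+$ or in $\mathcal C_-$.
\end{lemma}
\begin{proof}
Let $k$ and $l$ belong to the same cone. Subtract the identities $(k\cdot\mathbf e)^2=|k|^2-|k^\top|^2$ for $k$ and $l$, and divide by $|(k+l)\cdot\mathbf e|\ge\delta(|k|+|l|)$. This gives
$$
|(k-l)\cdot\mathbf e|\le\delta^{-1}\big(\big||k|-|l|\big|+|(k-l)^\top|\big).
$$
Hence, the phase $\Psi=(k-l)\cdot\omega(x')+t(|k|-|l|)$ satisfies $|\nabla_{t,x'}\Psi|\ge c|k-l|$ at $x'=x_0$, and therefore on a neighborhood of $x_0$ independent of $k$ and $l$. All its derivatives are $O(|k-l|)$. For a smooth compactly supported cutoff $\theta(t,x')\ge0$ in this region, integration by parts gives
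$$
\Big|\int\theta e^{i\Psi}\,dx'dt\Big|\le C(1+|k-l|)^{-n-1}.
$$
Expand the square in the lemma and apply Schur's test.
\end{proof}

\begin{lemma}\label{l32}
Let $a(x',x_n,k)$ be supported in a small fixed neighborhood of $x_0$ with respect to $x'$ and in $\{|k|\ge1\}$. Suppose that $|\partial_{x'}^\alpha a|\le C_\alpha e^{-cx_n|k|}$ for all $\alpha$. Then the operator
$$
IG(x',x_n)=\int e^{ik\cdot\omega(x')}a(x',x_n,k)G(k)\,dk
$$
is bounded from $L_2(\R^n)$ to $L_2(\{x_n>0\})$.
\end{lemma}
\begin{proof}
Let $G_j$ be the part of $G$ on $\{2^j\le|k|<2^{j+1}\}$, $j\ge0$. If the Fourier transform of a function $h$ is supported in this set, the trace inequality gives $\|h\circ\omega\|^2\le C\|h\|\,\|h\|_{H^1}\le C2^j\|h\|^2$ near $x_0$. Write
$$
a=\int e^{ix'\cdot\xi}\,\tilde a(\xi,x_n,k)\,d\xi,\qquad |\tilde a|\le C(1+|\xi|)^{-n}e^{-cx_n|k|},\quad \xi\in\R^{n-1}.
$$
By Minkowski's inequality, $\|IG_j(\cdot,x_n)\|\le C2^{j/2}e^{-cx_n2^j}\|G_j\|$. Therefore,
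$$
\|IG\|^2\le C\sum_{j,l}\frac{2^{(j+l)/2}}{2^j+2^l}\|G_j\|\,\|G_l\|\le C\|G\|^2.\qedhere
$$
\end{proof}

\subsection{}
We can now construct the lifting.

\begin{lemma}\label{l33}
Let Condition~\ref{c1} hold, and let $v\in C(\R;H^1(\R^n))\cap C^1(\R;L_2(\R^n))$ satisfy $\Box v=0$. Then $Bv=g+U|_{\partial Q}$ for $0\le t\le T_0$, where
$$
g\in H^1((0,T_0)\times\partial Q),\quad U\in C([0,T_0];H^1)\cap C^1([0,T_0];L_2),\quad \Box U\in C([0,T_0];L_2).
$$
\end{lemma}
\begin{proof}
1. By a partition of unity, it suffices to treat one term $b\,(v\circ\omega)$, where $\omega=\omega_s$ and $b$ is supported in an arbitrarily small neighborhood of a point $x_0\in\supp b_s$.

Suppose first that $\omega$ is the restriction of an isometry $\Phi$ near $x_0$. Extend $b$ to a function $\beta\in C_0^\infty(\R^n)$ and take $U=\beta\,(v\circ\Phi)$, $g=0$. Since $\Box(v\circ\Phi)=0$, the expression $\Box U$ contains only derivatives of $v$ of order at most one.

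2. Now let $m=m_s(x_0)>1$. Put $q(x',k)=|d\omega(x')^*k|^2$. This is the squared length of the tangential gradient of $k\cdot\omega$ on $\partial Q$. We have $q(x_0,k)\ge m^2|k^\top|^2$. Choose $\delta$ so that $m^2(1-\delta^2)>1+2\delta$. Then, for $x'$ near $x_0$,
\begin{equation}\label{3.1}
q(x',k)\ge(1+\delta)|k|^2,\qquad k\in\mathcal C_0.
\end{equation}

The function $v$ is the sum of a smooth part with frequencies $|k|\le1$ and two functions of the form
$$
\int_{|k|>1}e^{i(k\cdot y\pm t|k|)}F(k)\,dk,\qquad |k|F\in L_2.
$$
The smooth part contributes to $g$. By Lemma~\ref{l31}, applied to $F$, $k_jF$, and $|k|F$, so do the parts of $F$ on $\mathcal C_+$ and $\mathcal C_-$. It remains to consider $F$ supported in $\mathcal C_0$.

3. By~\eqref{3.1}, the function $\mu(x',k)=(q(x',k)-|k|^2)^{1/2}$ is smooth in $x'$, homogeneous of degree one in $k$, and satisfies $\mu\ge\delta^{1/2}|k|$. Take a cutoff $\eta(x_n)$ with small support and $\eta(0)=1$, and set
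$$
U=b(x')\eta(x_n)\int_{|k|>1}E(t,x,k)F(k)\,dk,\qquad E=e^{i(k\cdot\omega(x')\pm t|k|)-x_n\mu(x',k)}.
$$
This function has the required boundary value. In our coordinates, $\Delta$ equals $\partial_{x_n}^2+\sum g^{ij}(x',x_n)\partial_{x_i}\partial_{x_j}$, $i,j<n$, plus terms of first order. Hence,
$$
\Box E=\big(-|k|^2-\mu^2+q+O(|k|+x_n|k|^2)\big)E=O(|k|+x_n|k|^2)\,E.
$$
The factor in front of $E$ obeys the same bound after differentiation in $x'$. Powers of $x_n|k|$ are absorbed by $e^{-x_n\mu/2}$. Thus, each of $U$, $U_t$, $\nabla U$, and $\Box U$ has the form $IG(t)$, with an operator $I$ from Lemma~\ref{l32} and $G(t)=e^{\pm it|k|}|k|F$. These identities are evident for compactly supported $F$ and extend by density. Since $G\in C(\R;L_2)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $f=0$ and $(u_0,u_1)\in W_B\times L_2$. Apply Lemma~\ref{l33} to the function $v$ from Sec.~\ref{s2}. Since $Bv(0)=Bu_0=u_0|_{\partial Q}$, we have $(u_0-U(0))|_{\partial Q}=g(0)$. By Lemma~\ref{l1}, there is a function $w$ of finite energy with $\Box w=-\Box U$, boundary value $g$, and initial data $(u_0-U(0),u_1-U_t(0))$. By Lemma~\ref{l2}, $u=U+w$ is an energy solution on $[0,T_0]$. Its data at $t=T_0$ belong to $W_B\times L_2$, so the construction can be repeated. Uniqueness was proved in Theorem~\ref{t2}.
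\end{proof}

\section{Loss of Smoothness for Contracting Transformations}\label{s4}

\subsection{}
We next show that contraction destroys well-posedness in every Sobolev space.

\begin{theorem}\label{t4}
Let Condition~\ref{c2} hold, and let $b_s(x_0)\ne0$ and $m_s(x_0)<1$ for some $s$ and $x_0$. For every sufficiently small $T>0$, there is a function $\eta\in C_0^\infty(Q)$ with the following property. If $\sigma,\sigma'\in\R$ and $\sigma'>\sigma-1/6$, then no estimate
\begin{equation}\label{4.1}
\|\eta u(T)\|_{H^{\sigma'}}+\|\eta u_t(T)\|_{H^{\sigma'-1}}\le C\|u_1\|_{H^{\sigma-1}(\R^n)}
\end{equation}
holds for all weak solutions with $u_0=0$ and $u_1\in C_0^\infty(Q)$. In particular, the problem is not well posed.
\end{theorem}

We omit the index $s$ and write $m=m_s(x_0)$. Let $e$ be a unit vector with $d\omega^*d\omega\,e=m^2e$ at $x_0$. Choose Cartesian coordinates $y=(y',y_n)$ centered at $\omega(x_0)$, with the $y_1$-axis along $d\omega\,e$ and the $y_n$-axis orthogonal to the range of $d\omega(x_0)$. Let $x'$ be normal coordinates on $\partial Q$ centered at $x_0$. Then
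\begin{equation}\label{4.2}
\omega(x')=\big(Lx'+O(|x'|^2),\ \varkappa(x')+O(|x'|^3)\big),
\end{equation}
where $L$ is linear and $\varkappa$ is a quadratic form. Denote by $\phi_0(x')$ the $y_1$-coordinate of $\omega(x')$. Its tangential gradient has length $m<1$ at $x_0$.

Let $\ell>0$ be a small parameter and $h=\ell^3$. Fix $\psi\in C_0^\infty(\R^n)$ with $\psi(0)=1$ and set
$$
u_1(y)=e^{iy_1/h}\psi(Y),\qquad Y=(y'/\ell,\ y_n/\ell^2).
$$
Let $v$ be the solution in $\R^n$ with the data $(0,u_1)$. Put
$$
W(\tau,Y)=(2\pi)^{-n}\int e^{iY\cdot\xi-i\tau(\xi_1+\xi_n^2/2)}\,\hat\psi(\xi)\,d\xi,\qquad\text{so that } W(0,0)=1.
$$

\begin{lemma}\label{l41}
We have $\|u_1\|_{H^{\sigma-1}}\le Ch^{1-\sigma}\ell^{(n+1)/2}$ for each $\sigma\in\R$. As $\ell\to0$,
$$
2ih^{-1}e^{-iy_1/h}v(t,y)=e^{it/h}W(-\tau,Y)-e^{-it/h}W(\tau,Y)+o(1)
$$
uniformly for $\tau=t/\ell\in[0,1]$ and $Y\in\R^n$.
\end{lemma}
\begin{proof}
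The frequencies of $u_1$ are $k=h^{-1}e_1+(\xi'/\ell,\xi_n/\ell^2)$, with amplitude $\hat\psi(\xi)$. If $|\xi|\le1/(2\ell)$, then $1/2\le h|k|\le3/2$. Otherwise, any power of $1/h$ is bounded by a power of $|\xi|$. Since $\hat\psi$ decreases rapidly, the first assertion follows.

Further,
$$
h^{-1}e^{-iy_1/h}v=(2\pi)^{-n}\int e^{iY\cdot\xi}\,\frac{\sin t|k|}{h|k|}\,\hat\psi(\xi)\,d\xi.
$$
For fixed $\xi$, we have $h|k|\to1$ and $\ell|k|=\ell^{-2}+\xi_1+\xi_n^2/2+o(1)$. The fraction in the integrand is at most $2$ if $|\xi|\le1/(2\ell)$, and at most $t/h\le4|\xi|^2$ otherwise. Dominated convergence completes the proof.
\end{proof}

\subsection{}
We will test the solution against a wave reflected transversally at $x_0$. Since $W(0,0)=1$, there is a function $\alpha\in C_0^\infty((0,1)\times\R^{n-1})$ such that
$$
J=\int W\big(\tau,(LX,\varkappa(X))\big)\,\overline{\alpha(\tau,X)}\,d\tau\,dX\ne0.
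$$

\begin{lemma}\label{l42}
Fix a sufficiently small $T>0$. There are a point $x_T\in Q$ and functions $z=z_\ell\in C^\infty([0,T]\times\overline Q)$ vanishing on $\partial Q$ such that, as $\ell\to0$, the following assertions hold.
\begin{enumerate}
\item $\Box z=O(\ell^{n+1})$ uniformly.
\item $\dn z$ is supported where $t\le\ell$ and $|x'|\le C\ell$, and
$$
h\,\dn z=e^{i(\phi_0-t)/h}\big(-2i\sqrt{1-m^2}\,\alpha(t/\ell,x'/\ell)+o(1)\big).
$$
\item The Cauchy data of $z$ at $t=0$ and $t=T$ are supported within distance $C\ell$ of $x_0$ and $x_T$, respectively. For every $\sigma\in\R$,
$$
\|z(T)\|_{H^\sigma}+h\|z_t(T)\|_{H^\sigma}\le Ch^{-\sigma}\ell^{n/2}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Since $m<1$, the equation $|\nabla\phi|=1$ has two smooth solutions $\phi_\pm$ near $x_0$ that equal $\phi_0$ on $\partial Q$. They satisfy $\dn\phi_\pm(x_0)=\mp\sqrt{1-m^2}$. For either of them,
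$$
\Box\big(e^{i(\phi-t)/h}a\big)=e^{i(\phi-t)/h}\big(-ih^{-1}\mathcal Ta+\Box a\big),\qquad \mathcal T=2\partial_t+2\nabla\phi\cdot\nabla+\Delta\phi.
$$
Solve the equations $\mathcal Ta_0=0$ and $i\mathcal Ta_j=\Box a_{j-1}$, with $a_0=\alpha(t/\ell,x'/\ell)$ and $a_j=0$, $j\ge1$, on $\R\times\partial Q$. These are ordinary differential equations along the rays
$$
\varsigma\mapsto(t_*+\varsigma,\ x_*+\varsigma\nabla\phi(x_*)),\qquad x_*\in\partial Q.
$$
The rays are transversal to $\R\times\partial Q$. By induction, $|\partial^\gamma a_j|\le C\ell^{-|\gamma|-2j}$, and $a_j$ is supported on the rays with $0<t_*<\ell$ and $|x_*-x_0|\le C\ell$. Set
$$
z_\pm=e^{i(\phi_\pm-t)/h}\sum_{j=0}^{n+3}h^ja_{\pm,j},\qquad z=z_+-z_-.
$$
Then $z=0$ on $\partial Q$, and $\Box z=O(h^{n+3}\ell^{-2n-8})=O(\ell^{n+1})$.

For small $T$, the rays meet the boundary only at $\varsigma=0$. Those of $z_+$ lie in $Q$ for $\varsigma>0$, and those of $z_-$ for $\varsigma<0$. This proves the claims about supports, with $x_T=x_0+T\nabla\phi_+(x_0)$. The derivatives of the total amplitudes are $O(1/\ell)$, which gives assertion~2.

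At $t=T$, the amplitude of $z$ is supported in a set of measure $O(\ell^n)$, and its derivatives of order $j$ are $O(\ell^{-j})$. The Sobolev bounds follow by differentiation for integer $\sigma\ge0$. For negative integer $\sigma$, integrate by parts, using $|\nabla\phi_+|=1$ and $h/\ell=\ell^2$. Interpolation gives the remaining $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $u$ be the weak solution with the data $(0,u_1)$, and use~\eqref{1.4} with $g=Bv$. For $t\le\ell$, the function $v$ is supported within distance $C\ell$ of $\omega(x_0)$. By Condition~\ref{c2}, we therefore have $g=b\,(v\circ\omega)$ on the support of $\dn z$.

Substitute $t=\ell\tau$ and $x'=\ell X$, and apply~\eqref{4.2} and Lemmas~\ref{l41} and~\ref{l42}. The term with $W(-\tau,Y)$ carries the factor $e^{2i\tau/\ell^2}$ and disappears in the limit by the Riemann--Lebesgue lemma. Thus,
$$
\int_0^T\!\!\int_{\partial Q}g\,\dn\overline z=-\ell^n\big(b(x_0)\sqrt{1-m^2}\,J+o(1)\big).
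$$

On the right-hand side of~\eqref{1.4}, the terms at $t=0$ vanish because the supports are disjoint. The integral is $O(\ell^{n+1})$ by~\eqref{2.1}. Take $\eta\in C_0^\infty(Q)$ equal to $1$ near $x_T$, and denote the left-hand side of~\eqref{4.1} by $\mathcal E$. By Lemma~\ref{l42}, the terms at $t=T$ are at most $Ch^{\sigma'-1}\ell^{n/2}\mathcal E$. Hence, by Lemma~\ref{l41},
$$
\mathcal E\ge ch^{1-\sigma'}\ell^{n/2}\ge ch^{\sigma-\sigma'-1/6}\|u_1\|_{H^{\sigma-1}}.
$$
This contradicts~\eqref{4.1} as $h\to0$. Finally, \eqref{1.3} would imply~\eqref{4.1} with $\sigma=\sigma'=1$.
\end{proof}

\subsection{}
Theorems~\ref{t3} and~\ref{t4} give the following criteria.

\begin{corollary}\label{cor4}
Let Condition~\ref{c2} hold.
\begin{enumerate}
\item Suppose that $m_s$ omits the value $1$ on $\supp b_s$ for each $s$. Then the problem is well posed if and only if $m_s>1$ on $\supp b_s$ for each $s$.
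\item Suppose that $b_s\not\equiv0$ and $\omega_s$ is the restriction of a similarity with ratio $\chi_s$ for each $s$. Then the problem is well posed if and only if all $\chi_s\ge1$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $S=1$, let $b_1$ vanish nowhere on $\Gamma_1=\partial Q$, and let $\omega_1$ be a diffeomorphism of $\partial Q$ onto the boundary of a convex body $D\subset Q$. The nearest-point projection onto a slightly larger convex body is $1$-Lipschitz, so $\partial D$ has smaller area than $\partial Q$. Hence, $m_1<1$ somewhere. Such a problem is never well posed.
\end{example}

\begin{remark}\label{r4}
The proof of ill-posedness is local. It uses the smoothness of $\partial Q$ and the form of $B$ only near $x_0$, and~\eqref{2.1} may be replaced by the assumed estimate~\eqref{1.3}. It therefore also applies to domains with conjugation points, in any dimension.
\end{remark}

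\section{The Spectrum of the Nonlocal Elliptic Operator}\label{s5}

\subsection{}
Let $A_B=-\Delta$ with the domain $H^2(Q)\cap W_B$.

\begin{theorem}\label{t5}
Every eigenvalue $k^2$ of $A_B$ satisfies
$$
|\Im k|\le T_0^{-1}\ln(1+|k|)+C.
$$
If Condition~\ref{c1} holds, then $|\Im k|\le C$.
\end{theorem}
\begin{proof}
Let $w$ be an eigenfunction. The interior elliptic estimate bounds $\|Bw\|_{H^{3/2}}$ by $C(\|\Delta w\|+\|w\|)$. The estimate for the Dirichlet problem then bounds $\|w\|_{H^2}$ by the same quantity. Iteration and interpolation give
\begin{equation}\label{5.1}
\|w\|_{H^\sigma}\le C_\sigma(1+|k|)^\sigma\|w\|,\qquad\sigma\ge0.
\end{equation}
Applying~\eqref{2.1} to the solutions $e^{\pm ikt}w$, we get $e^{T_0|\Im k|}\le C(1+|k|)$. Under Condition~\ref{c1}, we use~\eqref{1.3} instead and get $e^{|\Im k|}\le C$.
\end{proof}

\subsection{}
The logarithm cannot be removed.

\begin{example}\label{ex5}
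Let $Q$ be the unit ball and $Bu(x)=b\,u(\chi x)$, where $0<\chi<1$ and $b\ne0$. Put $\gamma=\sqrt{1-\chi^2}$, $b'=b\chi^{1-n/2}$, and $\nu=j+n/2-1$. The product of $|x|^{1-n/2}J_\nu(k|x|)$ and a spherical harmonic of degree $j$ is an eigenfunction if
\begin{equation}\label{5.2}
J_\nu(k)=b'J_\nu(\chi k).
\end{equation}
Write $k=\nu/\chi+p$, where $|p|\le C\ln\nu$. Olver's uniform expansion~\cite[Sec.~10.20]{DLMF} gives, as $\nu\to\infty$,
\begin{align*}
J_\nu(\chi k)&=c_1\nu^{-1/3}(1+o(1)),\\
J_\nu(k)&=c_2\nu^{-1/2}\big(e^{i(\Phi_\nu+\gamma p)}(1+o(1))+e^{-i(\Phi_\nu+\gamma p)}(1+o(1))\big),
\end{align*}
with $c_1,c_2>0$ and real $\Phi_\nu$. Choose $p_\nu$ with $|\Re p_\nu|\le\pi/\gamma$ so that
$$
c_2\nu^{-1/2}e^{-i(\Phi_\nu+\gamma p_\nu)}=b'c_1\nu^{-1/3}.
$$
On the disk $|p-p_\nu|\le1$, the difference of the two sides of~\eqref{5.2}, divided by $b'c_1\nu^{-1/3}$, equals $e^{-i\gamma(p-p_\nu)}-1+o(1)$. By Rouch\'e's theorem, \eqref{5.2} has a root
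$$
k=\frac\nu\chi+\frac{i\ln\nu}{6\gamma}+O(1).
$$

The corresponding solution $e^{-ikt}w$ grows by a factor comparable to $|k|^{t/(6\gamma)}$ in time $t$. By~\eqref{5.1}, an estimate $\|u(T)\|\le C(\|u_0\|_{H^\sigma}+\|u_1\|_{H^{\sigma-1}})$, $\sigma\ge1$, can hold for smooth solutions only if $\sigma\ge T/(6\gamma)$. Thus, no fixed loss of derivatives suffices for all times. Geometrically, a ray leaves the boundary, touches the inner sphere after time $\gamma$, and is emitted again at the same angle. Each cycle costs $1/6$ of a derivative.
\end{example}

\section{Nonlocal Hyperbolic Problems in Plane Angles}\label{s6}

\subsection{}
Near a conjugation point, the nonlocal terms act without delay. As in~\cite[Sec.~1.3]{GS}, we write them as a system in angles
$$
\theta_j=\{r>0,\ d_{j1}<\varphi<d_{j2}\},\qquad j=1,\dots,N.
$$
Let $X=\prod_jL_2(d_{j1},d_{j2})$. Let $\mathcal Y$ consist of all $w\in\prod_jH^1(d_{j1},d_{j2})$ such that
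\begin{equation}\label{6.1}
w_j(d_{j\rho})=\sum_{l,s}\beta_{j\rho ls}\,w_l(\varphi_{j\rho ls}),\qquad j=1,\dots,N,\quad\rho=1,2.
\end{equation}
Here the sums are finite, $\beta_{j\rho ls}\in\mathbb C$, and $d_{l1}<\varphi_{j\rho ls}<d_{l2}$. Let $\mathcal Lw=-w''$, with the domain $\mathcal Y\cap\prod_jH^2$. The pencil of~\cite[Sec.~2.2]{GS} for this problem is, up to equivalence, $\mathcal L+\lambda^2$.

\begin{condition}\label{c6}
The pencil $\mathcal L+\lambda^2$ has no eigenvalues on the line $\Im\lambda=0$.
\end{condition}

We regard functions in the angles as functions of $r$ with values in $X$. Let $H=L_2(\R_+,r\,dr;X)$, and let $V$ be the space with the norm
$$
\|u\|_V^2=\int_0^\infty\big(\|u_r\|_X^2+r^{-2}\|u\|_{\mathcal Y}^2\big)\,r\,dr.
$$

\begin{theorem}\label{t6}
Let Condition~\ref{c6} hold. For all $u_0\in V$, $u_1\in H$, and $f\in L_1(0,T;H)$, the equation $\Box u=f$ in the angles has a unique solution with these initial data such that $u\in C([0,T];V)$ and $u_t\in C([0,T];H)$. It satisfies
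$$
\|u(t)\|_V+\|u_t(t)\|_H\le C\Big(\|u_0\|_V+\|u_1\|_H+\int_0^t\|f\|_H\,dt'\Big).
$$
\end{theorem}

We first study $\mathcal L$. In the angular variable, the nonlocal terms are again nilpotent.

\begin{lemma}\label{l61}
\begin{enumerate}
\item The spectrum of $\mathcal L$ is discrete. Every $e\in D(\mathcal L^*)$ belongs to $\prod_jH_0^1$ and satisfies $(w',e')=(w,\mathcal L^*e)$ for all $w\in\mathcal Y$.
\item Let Condition~\ref{c6} hold. Then the root vectors of $\mathcal L^*$ are complete, and $\Lambda=\mathcal L^{1/2}$ has the domain $\mathcal Y$. There is a half-strip $\Pi=\{\Re\nu>c_0,\ |\Im\nu|<C_0\}$, $c_0>0$, such that $\|\Phi(\Lambda)\|\le C\sup_\Pi|\Phi|$ for all functions $\Phi$ holomorphic near $\overline\Pi$ and bounded on $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take $\eta\in C_0^\infty(-\delta,\delta)$ with $\eta(0)=1$ and set
$$
(\mathsf Tw)_j(\varphi)=\sum_{\rho,l,s}\beta_{j\rho ls}\,\eta(\varphi-d_{j\rho})\,w_l(\varphi-d_{j\rho}+\varphi_{j\rho ls}).
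$$
For small $\delta$, the function $\mathsf Tw$ is supported within $\delta$ of the endpoints and depends only on the values of $w$ farther than $\delta$ from them. Hence, $\mathsf T^2=0$, and $I-\mathsf T$ is an isomorphism of each space $\prod_jH^k$, $k\ge0$. It transforms~\eqref{6.1} into the Dirichlet conditions, and its commutator with $d^2/d\varphi^2$ is of first order. Therefore,
$$
(I-\mathsf T)\mathcal L(I-\mathsf T)^{-1}=\mathcal L_0+\mathsf K\Lambda_0,
$$
where $\mathcal L_0=\Lambda_0^2$ is the Dirichlet operator and $\mathsf K$ is bounded on $X$. In particular, the spectrum is discrete and $D(\mathcal L)$ is dense in $\mathcal Y$.

Let $e\in D(\mathcal L^*)$, and let $Z$ be the set of all endpoints and all points $\varphi_{j\rho ls}$. Testing with smooth functions supported away from $Z$ shows that $e$ is piecewise $H^2$. Testing with functions that vanish on $Z$ but have arbitrary derivatives there shows that $e\in\prod_jH_0^1$. Thus, $(w',e')=(w,\mathcal L^*e)$ on $D(\mathcal L)$, and by density on $\mathcal Y$.

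2. We may replace $\mathcal L$ by the similar operator $\mathcal L_0+\mathsf K\Lambda_0$. Condition~\ref{c6} says that its spectrum avoids $(-\infty,0]$. Its inverse has the form $\mathcal L_0^{-1}(I+\mathsf S)$, where $\mathsf S$ is compact and $\mathcal L_0^{-1}$ is of trace class. Completeness follows from Keldysh's theorem~\cite[Theorem~V.8.1]{GK}.

Put $R_0=(\nu^2-\mathcal L_0)^{-1}$ and $C_0=2\|\mathsf K\|+1$. For real $\lambda$, both $|\lambda/(\nu^2-\lambda^2)|$ and $|\nu/(\nu^2-\lambda^2)|$ are at most $\frac12(|\nu-\lambda|^{-1}+|\nu+\lambda|^{-1})$. Hence, $\|\Lambda_0R_0\mathsf K\|\le1/2$ for $|\Im\nu|\ge C_0$. For these $\nu$, the resolvent $R=(\nu^2-\mathcal L)^{-1}$ exists and
\begin{equation}\label{6.2}
R-R_0=R_0\mathsf K(I-\Lambda_0R_0\mathsf K)^{-1}\Lambda_0R_0.
\end{equation}
The same bound and the spectral theorem give
\begin{equation}\label{6.3}
\int_{|\Im\nu|=C_0}\big(\|\Lambda_0R_0w\|^2+\|\nu R_0^*w\|^2\big)\,|d\nu|\le C\|w\|^2.
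\end{equation}

Choose $c_0$ so small that the principal square roots of all eigenvalues of $\mathcal L$ and $\mathcal L_0$ lie in $\Pi$. For $\Phi=O(|\nu|^{-2})$, we have
$$
\Phi(\Lambda)-\Phi(\Lambda_0)=\frac1{2\pi i}\int_{\partial\Pi}\Phi(\nu)(R-R_0)\,2\nu\,d\nu.
$$
On the vertical side, $R-R_0$ is bounded. On the horizontal sides, use~\eqref{6.2}, \eqref{6.3}, and the Schwarz inequality. This gives $\|\Phi(\Lambda)\|\le C\sup|\Phi|$, and the convergence lemma for the functional calculus~\cite{Ha} extends the bound to all bounded $\Phi$. In particular, $\mathcal L$ has bounded imaginary powers, so $D(\Lambda)=[X,D(\mathcal L_0)]_{1/2}=\prod_jH_0^1$. Undoing the similarity gives $D(\Lambda)=\mathcal Y$.
\end{proof}

\subsection{}
We now construct the Hankel transform of order $\Lambda$. Set
$$
\mu(z,\nu)=2^{-z-1}\,\frac{\Gamma((\nu-z)/2)}{\Gamma((\nu+z)/2+1)},\qquad\text{so that}\quad(\nu^2-z^2)\mu(z,\nu)=\mu(z-2,\nu).
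$$
Uniformly for $-2\le a\le0$, $\tau\in\R$, and $\nu\in\overline\Pi$, we have
\begin{equation}\label{6.4}
|\mu(a+i\tau,\nu)|\asymp(|\nu|+|\tau|)^{-a-1}.
\end{equation}
Indeed, replace the argument in the numerator by its complex conjugate. The two arguments then have real parts at least $c_0/2$ and moduli comparable to $|\nu|+|\tau|$. Their difference is $-a-1-i\Im\nu$. It remains to use $\Gamma'(p)/\Gamma(p)=\ln p+O(1)$ for $\Re p\ge c_0/2$.

For $F\in C_0^\infty(\R_+;D(\mathcal L))$, put
$$
\tilde F(z)=\int_0^\infty F(\varrho)\varrho^{z+1}d\varrho,\qquad \mathcal HF(r)=\frac1{2\pi i}\int_{\Re z=a}r^z\mu(z,\Lambda)\tilde F(z)\,dz.
$$
The function $\tilde F$ is entire and decreases rapidly in vertical strips. By~\eqref{6.4}, the last integral does not depend on $a\in[-2,0]$.

\begin{lemma}\label{l62}
We have $-\Delta\mathcal HF=\mathcal H(\varrho^2F)$. The operator $\mathcal H$ extends to isomorphisms $H\to H$ and $\{F:\varrho F\in H\}\to V$.
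\end{lemma}
\begin{proof}
For $w\in D(\mathcal L)$, we have $-\Delta(r^zw)=r^{z-2}(\Lambda^2-z^2)w$. Apply this on the line $a=0$, use the recurrence for $\mu$, and replace $z$ by $z+2$. Since the transform of $\varrho^2F$ is $\tilde F(z+2)$, we obtain the formula for $\mathcal H(\varrho^2F)$ with $a=-2$.

By the Mellin--Plancherel theorem, $F\mapsto\tilde F(-1+i\,\cdot)$ is an isomorphism of $H$ onto $L_2(\R;X)$. By~\eqref{6.4} and Lemma~\ref{l61}, the operators $\mu(-1+i\tau,\Lambda)$ and their inverses are uniformly bounded. This gives the first isomorphism.

Similarly, $F\mapsto\tilde F(i\,\cdot)$ maps $\{\varrho F\in H\}$ isomorphically onto $L_2(\R;X)$. The operators $(\Lambda+|\tau|)\mu(i\tau,\Lambda)$ and their inverses are uniformly bounded, and Lemma~\ref{l61} gives
$$
\|(\Lambda+|\tau|)w\|\asymp\|w\|_{\mathcal Y}+|\tau|\,\|w\|.
$$
The $L_2$-norm in $\tau$ of the right-hand side is the norm of $V$ written on the line $\Re z=0$. This gives the second isomorphism.
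\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6}]
1. Let $u_0=\mathcal HF_0$ and $u_1=\mathcal HF_1$. By Lemma~\ref{l62} and density, the function
$$
u(t)=\mathcal H\big(F_0\cos t\varrho+F_1\varrho^{-1}\sin t\varrho\big)
$$
solves the problem with $f=0$. This formula defines a bounded $C_0$-group on $V\times H$. Duhamel's formula gives existence and the estimate for all $f$.

2. The generator of this group is a restriction of the operator $\mathcal A(w,v)=(v,\Delta w)$, defined on all pairs $(w,v)\in V\times H$ with $v\in V$ and $\Delta w\in H$. The two operators coincide if $\mathcal A-I$ is injective.

Let $w\in V\cap H$ and $\Delta w=w$. Let $e$ be a root vector of $\mathcal L^*$ for the eigenvalue $\overline\nu{}^2$, $\Re\nu>0$. By induction along the Jordan chain, we may assume that $w(r)$ is orthogonal to $(\mathcal L^*-\overline\nu{}^2)e$. By Lemma~\ref{l61}, the function $y(r)=(w(r),e)$ satisfies
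$$
y''+r^{-1}y'-(1+\nu^2r^{-2})y=0.
$$
Since $y\in L_2(r\,dr)$, it is a multiple of the Macdonald function $K_\nu(r)$. Since $y\in L_2(dr/r)$, it vanishes. By completeness, $w=0$. Thus, $\mathcal A$ is the generator.

Finally, let $u$ be a solution with zero data. Then $(\int_0^tu\,dt',\,u)$ is a classical solution of $\mathcal U'=\mathcal A\mathcal U$, $\mathcal U(0)=0$. Hence, $u=0$.
\end{proof}

\section{Solvability in Plane Domains with Conjugation Points}\label{s7}

\subsection{}
Let $Q\subset\R^2$ be a bounded domain whose boundary is smooth outside a finite set $\mathcal K=\{g_1,\dots,g_N\}\subset\partial Q$. Near $g_j$, let $Q$ coincide with an angle $\theta_j$ with vertex $g_j$. The sets $\Gamma_s$ are now open in $\partial Q\setminus\mathcal K$, and $\omega_s:\Gamma_s\to Q$ are smooth immersions. Each $b_s$ is smooth on $\partial Q\setminus\mathcal K$, and its support in $\partial Q\setminus\mathcal K$ lies in $\Gamma_s$.

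\begin{condition}\label{c7}
On each side of $\theta_j$ near $g_j$, either $b_s=0$, or $b_s$ is constant and $\omega_s$ maps this side isometrically into a ray that starts at some $g_l$ and lies inside $\theta_l$, with $g_j$ going to $g_l$.
\end{condition}

Near $\mathcal K$, condition~\eqref{1.2} then takes the form~\eqref{6.1} for each value of $r=\dist(x,\mathcal K)$. We use Definition~\ref{d1} with the weighted space
$$
W_B=\{u\in H^1(Q):\ r^{-1}u\in L_2(Q),\ u|_{\partial Q}=Bu\}.
$$

\begin{theorem}\label{t7}
Let Conditions~\ref{c1} and~\ref{c7} hold. Then problem~\eqref{1.1}, \eqref{1.2} is well posed if and only if Condition~\ref{c6} holds.
\end{theorem}
\begin{proof}
1. Choose $\varepsilon>0$ so small that the description in Condition~\ref{c7} is valid for $r<6\varepsilon$, and $\omega_s$ maps the points of $\supp b_s$ with $r\ge5\varepsilon$ to points with $r\ge5\varepsilon$. Then $B$ commutes with multiplication by any function of $r$ that is constant for $r\ge5\varepsilon$.

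Let $Q_0$ be a smooth domain that coincides with $Q$ for $r\ge\varepsilon$. Multiply the $b_s$ by a smooth function of $r$ equal to $0$ for $r\le2\varepsilon$ and to $1$ for $r\ge3\varepsilon$. By Theorem~\ref{t3}, the resulting problem in $Q_0$ is well posed.

2. Suppose that Condition~\ref{c6} holds. Take smooth functions $\eta_1(r)$ and $\eta_2(r)$ with $\eta_1^2+\eta_2^2=1$, where $\eta_1=1$ for $r\le3\varepsilon$, and $\eta_1=0$, $\eta_2=1$ for $r\ge4\varepsilon$. Let $u^1$ solve the problem in the angles with the data $\eta_1(u_0,u_1,f)$. Let $u^2$ solve the problem in $Q_0$ with the data $\eta_2(u_0,u_1,f)$. Then $u=\eta_1u^1+\eta_2u^2$ satisfies the initial and boundary conditions, and
$$
\Box u=f+E,\qquad E=-[\Delta,\eta_1]u^1-[\Delta,\eta_2]u^2.
$$
By Theorem~\ref{t6} and~\eqref{1.3},
$$
\|E(t)\|\le C\Big(\|u_0\|_{W_B}+\|u_1\|+\int_0^t\|f\|\,dt'\Big).
$$
Thus, the part of $E$ that depends on $f$ is a Volterra operator on $L_1(0,T;L_2)$. By the Neumann series, $f$ can be chosen so that $f+E$ is any prescribed function. This proves existence.

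If $u$ is an energy solution with zero data, then $\eta_iu$ solve the two auxiliary problems with the right-hand sides $-[\Delta,\eta_i]u$. Hence, $\|u(t)\|_{H^1}\le C\int_0^t\|u\|_{H^1}dt'$, and $u=0$.

3. Conversely, suppose that the problem is well posed and that $\mathcal L^*e=-\lambda^2e$, where $\lambda\in\R$ and $\|e\|=1$. Take $u_0=0$ and $u_1=F(r)e(\varphi)$, where $0\le F\in C_0^\infty(\varepsilon,2\varepsilon)$ and $F\ne0$. For large $p>0$, the Laplace transform $w_p\in W_B$ of the solution satisfies $p^2w_p-\Delta w_p=u_1$ and $\|w_p\|_{W_B}\le C$. By Lemma~\ref{l61}, the function $y(r)=(w_p(r),e)$ satisfies
\begin{equation}\label{7.1}
-y''-r^{-1}y'+(p^2-\lambda^2r^{-2})y=F,\qquad 0<r<5\varepsilon,
\end{equation}
and $y\in L_2(dr/r)$.

As $r\to0$, a nonzero solution of the homogeneous equation behaves like a nontrivial combination of $r^{i\lambda}$ and $r^{-i\lambda}$, or of $1$ and $\ln r$ if $\lambda=0$. No such function belongs to $L_2(dr/r)$. Hence, $y=0$ for $r<\varepsilon$. Multiply~\eqref{7.1} by $r\eta_1(r)K_{i\lambda}(pr)$ and integrate by parts. Only the terms with derivatives of $\eta_1$ remain on the left. Since $K_{i\lambda}(x)\sim(\pi/2x)^{1/2}e^{-x}$ as $x\to\infty$, we obtain
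$$
cp^{-1/2}e^{-2\varepsilon p}\le\Big|\int F(r)K_{i\lambda}(pr)\,r\,dr\Big|\le Cp\,e^{-3\varepsilon p}.
$$
This is impossible for large $p$.
\end{proof}

\begin{remark}
Under Condition~\ref{c6}, the space $\mathcal Y$ contains no nonzero constant vectors. Hence, $\|w\|\le C\|w'\|$ on $\mathcal Y$, and the requirement $r^{-1}u\in L_2$ in the definition of $W_B$ holds automatically.
\end{remark}

\subsection{}
We conclude with an example.

\begin{example}
Near each conjugation point, let the conditions be those of~\cite[Example~2.1]{GS}:
$$
u(r,0)=\alpha_1u(r,d/2),\qquad u(r,d)=\alpha_2u(r,d/2),\qquad\alpha_1,\alpha_2\in\R.
$$
The eigenvalues of the pencil are the zeros of
$$
\lambda^{-1}\sinh(\lambda d/2)\,\big(2\cosh(\lambda d/2)-\alpha_1-\alpha_2\big).
$$
If Condition~\ref{c1} holds, the problem is therefore well posed if and only if $\alpha_1+\alpha_2<2$ at each conjugation point. This includes the range $\alpha_1+\alpha_2<-2$, where $\mathcal L$ has nonreal eigenvalues.
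\end{example}

Three cases remain open. The first is the borderline case in which $m_s\ge1$ everywhere on $\supp b_s$, with equality at a point near which $\omega_s$ is not rigid. We expect the answer there to depend on the curvatures of $\partial Q$ and $\omega_s(\Gamma_s)$. The second is that of homotheties with ratio greater than $1$ at conjugation points. (Ratios less than $1$ are covered by Remark~\ref{r4}.) The third is the extension of Theorem~\ref{t7} to curved edges in dimensions $n\ge3$.

\end{document}
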